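\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Paragraph}[1]{\paragraph{#1}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\smallskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}

\title{Waking up Multi-Hop Radio Networks without a Global Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider radio networks of unknown topology with $n$ stations, diameter at most~$D$, and $b$ channels without collision detection.
Stations share no clock.
They become active spontaneously or by hearing a message, and the network is woken up once all of them are active.
For one channel, the fastest known randomized algorithm dates from 2004 and takes $\cO(D\log^2 n)$ rounds, while the best known lower bound is the one for broadcasting, $\Omega(D\log\frac nD+\log^2 n)$.
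We improve both bounds.
We give an algorithm that knows $n$ and $D\ge\lg^{20}n$ and wakes up any directed network in $\cO\bigl(D+\frac{D\log^2 n\log\log n}{b\log D}\bigr)$ rounds with high probability.
When $n^{\epsilon}\le D\le n^{1-\epsilon}$, this is $\cO(D\log n\log\log n)$ for one channel, and it is optimal up to a factor of $\cO(\log\log n)$ for every~$b$.
We prove that, with one channel, every algorithm that fails with probability at most $1/n$ needs $\Omega(D\log^2 n)$ rounds for $8\le D\le\lg n$, which is tight, and $\Omega(D\log^2 n/\log^2 D)$ rounds for $8\le D\le n^{1/3}$.
These bounds hold in undirected networks and with unbounded messages, and they show that waking up is strictly harder than broadcasting.
We also show that the knowledge of $D$ cannot be dropped: an algorithm that works in $\cO(D\log^2 n)$ time for small diameters needs $\Omega(D\log^2 n)$ time for all diameters up to $n^{\Omega(1)}$.
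\end{abstract}

\section{Introduction}

We study how quickly a radio network can be woken up when its stations have no common clock.
At first all stations are passive.
An adversary activates some of them at times of its choice, and a passive station also becomes active when it hears a message.
Time runs from the first activation until every station is active.

Chlebus, De Marco and Kowalski~\cite{CDK} studied this task for single-hop networks with $b$ channels that can be used concurrently.
We keep their model of channels and allow any topology.
The number of stations is~$n$, and $D$ bounds the diameter.

Broadcasting is the special case with one spontaneous activation.
Messages can then carry the time of the source, so all active stations share a clock, and each hop takes $\cO(\log n)$ rounds on average.
With many spontaneous activations there are many clocks.
Stations that follow different clocks can cause a collision at a common neighbor in every round, for as long as the adversary supplies new stations.
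The known remedy is to make each hop succeed with high probability before this can happen, which costs $\Theta(\log^2 n)$ rounds per hop.
The basic question is whether this extra logarithmic factor is needed.
We show that the answer for randomized algorithms depends on the diameter.

\Paragraph{Our results.}

We give an algorithm that works in time
\[
\cO\Bigl(D+\frac{D\log^2 n\,\log\log n}{b\,\log D}\Bigr)
\]
with high probability, for any known $D\ge \lg^{20}n$ (Theorem~\ref{thm:upper}).
It works in directed networks and does not use the names of stations.
Its messages can be shortened to $\cO(\log n)$ bits.
Let $\epsilon>0$ be a constant.
For $D\ge n^\epsilon$, the time is $\cO(D\log n\log\log n)$ with one channel, and it is $\cO(D)$ with $\log n\log\log n$ channels.
Broadcasting alone takes $\Omega(D+\frac Db\log\frac nD)$ rounds.
This follows from~\cite{KM}, since with a single source one channel can simulate $b$ channels with slowdown~$b$.
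So for $n^\epsilon\le D\le n^{1-\epsilon}$, the lack of a global clock costs at most a factor of $\cO(\log\log n)$.

For small diameters the cost can be a full logarithmic factor.
We prove the single-channel lower bounds $\Omega(\min\{D,\log n\}\log^2 n)$ and $\Omega(D\log^2 n/\log^2 D)$ (Theorems~\ref{thm:small} and~\ref{thm:general}).
They apply to all algorithms with failure probability at most $1/n$, even if the network is undirected, $n$ and $D$ are known, and messages are unbounded.
Hence waking up is asymptotically harder than broadcasting whenever $D\to\infty$ and $\log D=o(\sqrt{\log n})$.
For example, for $D=\lg n$ the two problems have complexities $\Theta(\log^3 n)$ and $\Theta(\log^2 n)$.
The table gives the resulting orders of magnitude for one channel.

\begin{center}
\begin{tabular}{l|l|l|l}
diameter & broadcasting & wake-up, lower bound & wake-up, upper bound\\ \hline
$8\le D\le\lg n$ & $\log^2 n$ & $D\log^2 n$ \ (new) & $D\log^2 n$ \ \cite{CGK}\\
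$\lg n\le D\le\lg^{\cO(1)}n$ & $D\log n$ & $D\log^2 n/(\log\log n)^2$ \ (new) & $D\log^2 n$ \ \cite{CGK}\\
$n^\epsilon\le D\le n^{1-\epsilon}$ & $D\log n$ & $D\log n$ \ \cite{KM} & $D\log n\log\log n$ \ (new)
\end{tabular}
\end{center}

Our algorithm uses the value of $D$, and some such assumption is necessary.
An algorithm for directed networks that takes $\cO(D\log^2 n)$ rounds whenever $D\le\lceil\lg n\rceil$ must take $\Omega(D\log^2 n)$ rounds for all $D$ up to a fixed power of~$n$ (Theorem~\ref{thm:unknown}).

\Paragraph{Previous work.}

Chrobak, G\k asieniec and Kowalski~\cite{CGK} introduced wake-up in multi-hop networks.
Their randomized algorithm does not know $D$ and works in $\cO(D\log^2 n)$ rounds with high probability.
We are not aware of any later improvement.
The only lower bounds we know of are inherited from broadcasting and from single-hop networks: $\Omega(D\log\frac nD)$ by Kushilevitz and Mansour~\cite{KM}, and $\Omega(\log^2 n)$ by Alon et al.~\cite{ABLP}, Farach-Colton et al.~\cite{FFM} and Newport~\cite{Newport}.
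Broadcasting takes $\cO(D\log n+\log^2 n)$ rounds by the Decay algorithm of Bar-Yehuda et al.~\cite{BGI}.
The optimal time $\cO(D\log\frac nD+\log^2 n)$ was obtained by Czumaj and Rytter~\cite{CR} and by Kowalski and Pelc~\cite{KP}.

\Paragraph{Related work.}

Single-hop wake-up was introduced by G\k asieniec et al.~\cite{GPP}.
Jurdzi\'nski and Stachowiak~\cite{JS} studied its randomized complexity with global and with local clocks.
Cai et al.~\cite{Cai} compare the two kinds of clocks for contention resolution on one shared channel.
Deterministic multi-hop wake-up was treated in~\cite{CGKR,CK,CGK}, and Czumaj and Davies~\cite{CD} obtained time $\cO(n\log^2 n/\log\log n)$.

We use several known ideas.
Exponentially distributed start times, and the argument of Lemma~\ref{lem:relevant}, are due to Miller, Peng and Xu~\cite{MPX}.
Haeupler and Wajc~\cite{HW} and Czumaj and Davies~\cite{CD2} used them to cluster radio networks in which all stations start together.
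Our transmission probabilities are those of Decay~\cite{BGI}.
Lemma~\ref{lem:cheap} is a form of the argument in~\cite{KM}, and Lemma~\ref{lem:quiet} adapts a lemma from~\cite{ABLP}.
Messages are shortened by the method of Newman~\cite{Newman}.
The main new ingredients are the blocking of a station by shifted copies of a fast execution (Lemmas~\ref{lem:star} and~\ref{lem:slow}), and the use of random speeds to disperse competing clocks (Lemmas~\ref{lem:step} and~\ref{lem:crowded}).

\Paragraph{Structure of the paper.}

Section~\ref{sec:prelim} defines the model.
Lower bounds for known and unknown diameter are in Sections~\ref{sec:lower} and~\ref{sec:unknown}.
The algorithm is described in Section~\ref{sec:algorithm} and analyzed in Section~\ref{sec:analysis}.
These last two sections can be read independently of the lower bounds.

\section{Technical Preliminaries}
\label{sec:prelim}

A \emph{network} is a strongly connected directed graph on $n$ stations named $1,\dots,n$.
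A link from $u$ to $v$ makes $u$ an \emph{in-neighbor} of~$v$.
The network is \emph{undirected} if all links are two-way.
Stations know $n$ and~$b$ but not the links, and they have private random bits.

\Paragraph{Channels and rounds.}

Time is divided into synchronous rounds.
In a round, a station either transmits or listens on each channel, choosing separately for each.
A station that listens on a channel \emph{hears} a message if exactly one of its in-neighbors transmits on that channel.
It cannot tell the other cases apart.

\Paragraph{Activations.}

An \emph{activation pattern} names some stations and gives a round for each.
It is fixed before any random bits are drawn.
A passive station only listens.
It becomes active when it hears a message or when its round in the pattern comes, whichever is first.
In the latter case the activation is \emph{spontaneous}.
A station may transmit from the round after its activation.
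It can count rounds, but it has no access to global round numbers.

\Paragraph{The task.}

An algorithm is \emph{$(D,T)$-correct} if, for every network of diameter at most $D$ and every activation pattern, all stations are active within $T$ rounds of the first activation with probability at least $1-1/n$.

\Paragraph{Notation and tools.}

We write $\lg$ for the binary logarithm and put $\ell=\lceil\lg n\rceil$.
We assume throughout that $n$ is sufficiently large.
Constants have not been optimized.

\begin{fact}[Chernoff bound]
\label{fact:chernoff}
Let $X$ be a sum of at most $r$ indicator variables, each equal to $1$ with probability at most $p$ given the earlier ones.
Then $\Pr(X\ge R)\le 2^{-R}$ for $R\ge 6rp$.
\end{fact}

\begin{fact}[\cite{Harris}]
\label{fact:harris}
Let $A$ be a random set whose elements are included independently.
For events that are all increasing in $A$, the probability of their intersection is at least the product of their probabilities.
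\end{fact}

\section{Lower Bounds}
\label{sec:lower}

In this section and the next, $b=1$ and $\cA$ is a fixed algorithm.
The idea is as follows.
A layer of stations that passes a message on quickly must have many rounds in which many of its stations transmit.
Shifted copies of such layers can fill the time axis with collisions at one station.
This can begin so abruptly that the station sleeps through the beginning.

\Paragraph{Chains.}

A \emph{chain} with $H$ layers consists of \emph{relays} $u_1,\dots,u_{H+1}$ and \emph{layers} $L_1,\dots,L_H$ of $\lceil\sqrt n\rceil$ stations each, all with fixed names.
Relay $u_i$ has two-way links to all of $L_i$.
Relay $u_{i+1}$ has two-way links to a random set $B_i\subseteq L_i$.
To draw $B_i$, choose an integer $j\in[\ell/5,2\ell/5]$ uniformly and include each station with probability~$2^{-j}$.
The set $B_i$ is empty with probability at most $\exp(-n^{1/10}/2)$.

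In a \emph{plain} chain, $u_1$ is activated spontaneously in round~$0$.
Section~\ref{sec:unknown} uses chains with a \emph{starter} instead.
This is a set of at most $\sqrt n$ further stations, each with a one-way link to $u_1$ and a prescribed nonnegative round of spontaneous activation.

The \emph{isolated execution} of a chain is the execution of $\cA$ on the chain alone.
Let $\tau_i\in[0,\infty]$ be the round in which $u_i$ becomes active in it.
Then $\tau_1\le\tau_2\le\cdots$, and no station of $L_i$ transmits up to round~$\tau_i$.
A plain chain becomes a network of diameter at most $2H+2$ if all unused stations are joined to $u_{H+1}$, unless some $B_i$ is empty.
This does not change $\tau_{H+1}$.
So if $\cA$ is $(2H+2,T)$-correct on undirected networks, then every plain chain satisfies
\begin{equation}
\label{eq:finish}
\Pr(\tau_{H+1}\le T)\ge 0.9\ .
\end{equation}

Let $\theta\le\ell^3/4$ be a positive integer, to be chosen later.
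A round is \emph{heavy} for a layer if at least $n^{1/10}$ of its stations transmit.
A layer $L_i$ with $\tau_i<\infty$ is \emph{long} if $\tau_{i+1}>\tau_i+\theta$.
If it is not long, it is \emph{rich} when at least $\ell/400$ rounds in $(\tau_i,\tau_{i+1}]$ are heavy for it, and \emph{cheap} otherwise.

\begin{lemma}
\label{lem:cheap}
Fix the random bits of all stations and the sets $B_1,\dots,B_{i-1}$, and suppose that $\tau_i<\infty$.
Then $L_i$ is cheap with probability at most $1/10$.
\end{lemma}

\begin{proof}
Consider the execution in which the links between $L_i$ and $u_{i+1}$ are deleted.
It does not depend on $B_i$, and it agrees with the isolated execution on $L_i$ through round $\tau_{i+1}$.
If $L_i$ is cheap, then exactly one station of $B_i$ transmits either in one of the first $\ell/400$ heavy rounds after $\tau_i$, or in a round of $(\tau_i,\tau_i+\theta]$ that is not heavy.

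A round that is not heavy has a transmitter in $B_i$ with probability at most $n^{1/10}2^{-\ell/5}\le n^{-1/10}$.
For a round with $r$ transmitters in $L_i$, we have
\[
\sum_{j\ge1} r2^{-j}(1-2^{-j})^{r-1}\le 2\sum_{j\ge 1} r2^{-j}e^{-r2^{-j}}\le 6\ .
\]
There are at least $\ell/6$ values of $j$, so such a round has exactly one transmitter in $B_i$ with probability at most $36/\ell$.
The total is at most $0.09+\theta n^{-1/10}\le 0.1$.
\end{proof}

\begin{lemma}
\label{lem:quiet}
Let $S_1,\dots,S_k$ be subsets of a set $V$, where $k\le\ell^3$.
Let at most $n^2$ further subsets of $V$, called large, have at least $n^{1/10}$ elements each.
Choose an integer $j\in[2,\ell/20]$ uniformly, and put each element of $V$ in $A$ with probability $p=2^{-j}$.
With probability at least $\frac12e^{-250k/\ell}$, no $S_i$ meets $A$ in exactly one element, and every large set meets $A$ in at least two.
\end{lemma}

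\begin{proof}
Order the sets $S_i$ greedily, always taking next a set with the fewest elements outside the earlier ones.
Let $d_i$ be this number of new elements, and let $e_i=\max_{i'\le i}d_{i'}$.

Fix $j$, and let $W$ be the union of the sets with $pe_i\le2$.
These sets form a prefix of the order, and $|W|$ is at most the sum of their numbers $e_i$.
If $pe_i>2$, then $|S_i\setminus W|\ge e_i$.
Indeed, $e_i=d_{i'}$ for some $i'\le i$ beyond the prefix, and $S_i$ was a candidate at step~$i'$.

The probability that $A$ misses $W$ is at least $e^{-2p|W|}$.
The following events concern $A\setminus W$, so they are independent of this one, and they are increasing.
If $\mu=pe_i>2$, then $S_i\setminus W$ has at least two elements of $A$ with probability at least $1-(1+\frac43\mu)e^{-\mu}$, which exceeds~$\frac12$.
Since $|W|\le 2k2^j\le n^{1/10}/2$, with probability at least $\frac12$ all large sets have at least two elements of $A\setminus W$.

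By Fact~\ref{fact:harris}, the conclusion holds with probability at least $\frac12\exp(-\sum_i f(2^{-j}e_i))$, where $f(\mu)=2\mu$ for $\mu\le2$ and $f(\mu)=2(1+\frac43\mu)e^{-\mu}$ for $\mu>2$.
For each $i$ we have $\sum_j f(2^{-j}e_i)\le10$.
There are at least $\ell/25$ values of $j$, and Jensen's inequality completes the proof.
\end{proof}

A \emph{star} is a collection of disjoint chains with $H$ layers, with fewer than $n$ stations in total.
Each chain has an integer \emph{offset}, which is added to its activation rounds, and a nonempty set of \emph{marked} layers.
A round is \emph{covered} if it is heavy for some marked layer in the isolated executions shifted by the offsets.
A star may be chosen at random, independently of the random bits of the stations.

\begin{lemma}
\label{lem:star}
Let $T\le n$, and let $t_0$ be a round.
Suppose that a random star has the following two properties with probability at least $p$:
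\begin{enumerate}
\item[\rm(a)] no station of a marked layer transmits up to round $t_0$;
\item[\rm(b)] all but at most $4\theta$ rounds in $(t_0,\,t_0+T+4\theta+1]$ are covered.
\end{enumerate}
If $\frac p2e^{-1000\theta/\ell}\ge 2/n$, then $\cA$ is not $(4H+4,T)$-correct.
If the chains are plain, it is not even so on undirected networks.
\end{lemma}

\begin{proof}
Let $V$ be the union of the marked layers, and draw $A\subseteq V$ as in Lemma~\ref{lem:quiet}.
Take an unused station $z$.
Give it two-way links to $A$ and to all other unused stations, and one-way links to the stations of all starters.
While $z$ is passive, the chains follow their isolated executions.

Fix isolated executions that satisfy (a) and~(b), and apply Lemma~\ref{lem:quiet}.
The sets $S_i$ are the sets of transmitters in $V$ in the uncovered rounds of the interval in~(b).
The large sets are the sets of transmitters in $V$ in its covered rounds, and the marked layers themselves.
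With probability at least $\frac12e^{-1000\theta/\ell}$, station $z$ has a neighbor in every chain and hears nothing through round $t_0+T+4\theta+1$.
Some round up to $t_0+4\theta+1$ is covered, so the first activation comes before that round.
Thus $z$ is still passive $T$ rounds after the first activation.

Unless some $B_i$ is empty, which has probability below $n^{-2}$, every station is within $2H+2$ hops of $z$ in both directions.
So with probability more than $1/n$ we have a network of diameter at most $4H+4$ on which $\cA$ fails.
The network and the pattern are independent of the random bits of the stations, so this holds for some fixed choice of them.
\end{proof}

The next lemma says that a correct algorithm cannot cross the first $\Theta(\log n)$ layers of most chains faster than at $\Omega(\log^2 n)$ rounds per layer.

\begin{lemma}
\label{lem:slow}
Let $\theta=\lfloor\ell^2/10^5\rfloor$, $1\le H\le\ell/20$ and $T\le\theta\ell/20$.
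If $\cA$ is $(4H+4,T)$-correct, then among any $N=\lceil n^{1/4}\rceil$ disjoint chains with $H$ layers there is one with
\begin{equation}
\label{eq:slow}
\E\, e^{-\tau_{H+1}/\theta}\le 0.8^H\ .
\end{equation}
For plain chains, correctness on undirected networks suffices.
\end{lemma}

\begin{proof}
Suppose that all $N$ chains violate~\eqref{eq:slow}.
Consider one of them, and let $Z_i=\E\,e^{-\tau_i/\theta}$.
Since $Z_1\le1$, there is an index $i$ with $Z_{i+1}>0.8Z_i$.
Also $Z_i\ge Z_{H+1}>0.8^H$.
Mark the layer~$L_i$.

Let $Q$ be the probability measure on isolated executions with density $e^{-\tau_i/\theta}/Z_i$.
By Lemma~\ref{lem:cheap}, $Q(L_i\text{ is cheap})\le0.1$.
The $Q$-expectation of $e^{-(\tau_{i+1}-\tau_i)/\theta}$ exceeds $0.8$, so $Q(L_i\text{ is long})\le 0.2/(1-e^{-1})<0.4$.
Hence $L_i$ is rich with $Q$-probability at least $\frac12$, and
\begin{equation}
\label{eq:rich}
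\sum_{r=1}^{\theta}Q(\text{round }\tau_i+r\text{ is heavy for }L_i)\ge \ell/800\ .
\end{equation}

Put $t^*=T+4\theta+1$ and $\delta=2400/(\ell N)$.
Independently for each chain, and for each integer $o\le t^*$, we include the chain in the star with offset $o$ with probability $\delta e^{o/\theta}/Z_i$.
With the remaining probability we omit it.
This is possible because these probabilities add up to at most $2\theta\delta e^{t^*/\theta}0.8^{-H}=\cO(\ell n^{-1/4}e^{\ell/16})<1$.
For any event $\mathcal E$ about the isolated execution and any integer $t\le t^*$, summing over the values of $\tau_i$ gives
\begin{equation}
\label{eq:entry}
\Pr(o+\tau_i=t\text{ and }\mathcal E)=\delta e^{t/\theta}\,Q(\mathcal E)\ .
\end{equation}

Call a chain \emph{early} if it is included and $o+\tau_i\le0$.
By~\eqref{eq:entry}, this has probability at most $2\theta\delta$.
So no chain is early with probability at least $e^{-4\theta\delta N}=e^{-9600\theta/\ell}$.
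Condition on this event.
It implies property~(a) for $t_0=0$, and it leaves the chains independent.

Let $\theta<t\le t^*$.
By~\eqref{eq:rich} and~\eqref{eq:entry}, a given chain covers round $t$ with probability at least $\delta e^{t/\theta-1}\ell/800\ge e^{t/\theta}/N$.
So $t$ is uncovered with probability at most $\exp(-e^{t/\theta})$.
The expected number of uncovered rounds in $(0,t^*]$ is therefore at most $2\theta$, and (b) holds with conditional probability at least~$\frac12$.

We may take $p=\frac12e^{-9600\theta/\ell}$ in Lemma~\ref{lem:star}.
Since $\frac14e^{-10600\theta/\ell}\ge\frac14e^{-0.106\ell}\ge2/n$, this contradicts the correctness of~$\cA$.
\end{proof}

\begin{theorem}
\label{thm:small}
If an algorithm is $(D,T)$-correct on undirected networks with one channel, where $D\ge8$, then $T=\Omega(\min\{D,\log n\}\log^2 n)$.
\end{theorem}

\begin{proof}
Let $H=\lfloor\min\{D/4-1,\ell/20\}\rfloor$ and $\theta=\lfloor\ell^2/10^5\rfloor$.
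If $T>\theta\ell/20$, we are done.
Otherwise some plain chain satisfies both~\eqref{eq:finish} and~\eqref{eq:slow}.
Then $0.9e^{-T/\theta}\le0.8^H$, which gives $T\ge\theta H/10$.
\end{proof}

For longer chains we use many layers of each chain, and we guess which of them to mark.

\begin{theorem}
\label{thm:general}
If an algorithm is $(D,T)$-correct on undirected networks with one channel, where $8\le D\le n^{1/3}$, then $T=\Omega(D\log^2 n/\log^2 D)$.
\end{theorem}

\begin{proof}
Let $H=\lfloor D/4\rfloor-1$.
By Theorem~\ref{thm:small} we may assume that $H\ge20$.
Suppose that $T\le\gamma H\ell^2/\lg^2H$ for a small constant $\gamma>0$, and put $\theta=\lceil4T/H\rceil$.

Call the isolated execution of a plain chain \emph{good} if $\tau_{H+1}\le T$ and at most half of the layers are cheap.
By~\eqref{eq:finish}, Lemma~\ref{lem:cheap} and Markov's inequality, this has probability at least~$0.7$.
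A good execution has at most $H/4$ long layers, so it has at least $H/4$ rich ones.
Hence it has at least $H\ell/1600$ distinct rounds $r\in[1,T]$, each heavy for some layer $L_i$ with $\tau_i\ge r-\theta$.
In particular $T\ge H\ell/1600$, and so $4\theta+1\le T$.

Take $N=\lceil7000\,T\ln H/(H\ell)\rceil$ disjoint plain chains, with independent offsets $o$ uniform in $\{0,\dots,3T-1\}$.
We have $N\le\ell$, so there are enough stations.
Suppose for the moment that we mark exactly the layers with $o+\tau_i\ge T$, and omit the chains that have none.
Then (a) holds for $t_0=T$.

A round $t\in(T+\theta,3T]$ is covered by a chain if its execution is good and $o=t-r$ for one of the rounds $r$ above, because then $o+\tau_i\ge t-\theta>T$.
This has probability at least $H\ell/(7000\,T)$ for each chain.
So $t$ is uncovered with probability at most $1/H$.
The expected number of uncovered rounds in $(T,3T]$ is at most $\theta+2T/H\le2\theta$, and (b) holds with probability at least~$\frac12$.

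This marking depends on the executions.
However, it has only $H+1$ possible values for each chain, since the marked layers form a suffix.
Guessing it uniformly gives a random star that satisfies (a) and (b) with probability $p\ge\frac12(H+1)^{-N}$.
Both $N\ln(H+1)$ and $\theta/\ell$ are $\cO(\gamma\ell)$.
For small $\gamma$, Lemma~\ref{lem:star} gives a contradiction.
\end{proof}

\section{A Lower Bound for Unknown Diameter}
\label{sec:unknown}

An algorithm that is fast on networks of small diameter has to be slow on the first layers of a chain, by Lemma~\ref{lem:slow}.
In a directed network, the adversary can make it start afresh many times.

\begin{theorem}
\label{thm:unknown}
For every positive integer $C$ there is a constant $c>0$ with the following property.
Suppose that a single-channel algorithm is $(D',CD'\ell^2)$-correct for every $D'\le\ell$.
Then, for every $D$ with $\ell\le D\le n^c$, there are a network of diameter at most $D$ and an activation pattern on which it takes at least $cD\ell^2$ rounds with probability at least $1/2$.
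\end{theorem}

\begin{proof}
Let $\theta=\lfloor\ell^2/10^5\rfloor$, $R=C\ell^2$, $\beta=10^{-8}/C$, $H=\lfloor\beta\ell\rfloor$ and $c=\beta/10$.

Suppose a station $v$ is the only one activated spontaneously in a complete network.
Then it transmits within $R$ rounds with probability at least~$\frac12$.
So there is a number $r_v\in[1,R]$ such that $v$, while hearing nothing, transmits $r_v$ rounds after its spontaneous activation with probability at least $1/(2R)$.
We build a starter by taking, for each round $t\in[R,D\theta]$, a group of $\ell^4$ stations $v$ activated in rounds $t-r_v$.
Except with probability $e^{-\Omega(\ell^2)}$, at least two stations of the starter transmit in every round of $[R,D\theta]$.

Take $2\lceil n^{1/4}\rceil$ disjoint chains with $H$ layers and such starters.
Lemma~\ref{lem:slow} applies with $T=C(4H+4)\ell^2$, so at least half of the chains satisfy~\eqref{eq:slow}.
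By Markov's inequality, each of these has
\[
\Pr(\tau_{H+1}\le\theta H/10)\le e^{H/10}\,0.8^H\le 2n^{-\beta/6}\ .
\]
Choose $S=\lfloor(D-1)/(2H+1)\rfloor$ of them and number them $0,\dots,S-1$.
Give chain $j$ the offset $jy$, where $y=\lfloor\theta H/10\rfloor-R$.
Add a one-way link from the last relay of each chain to the first relay of the next.
Let $z$ be the last relay of the last chain.
Add links from $z$ to all stations, and from the unused stations to~$z$.

With probability $1-o(1)$, all sets $B_i$ are nonempty, all starters work as described, and $\tau_{H+1}>\theta H/10$ in all $S$ isolated executions.
Then the diameter is at most $D$.
The last relay of chain $j$ is silent through round $(j+1)y+R$.
From that round until round $D\theta$, the first relay of chain $j+1$ hears nothing, because of its starter.
So the new links have no effect, and $z$ is passive through round $Sy\le D\theta$.
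The first activation occurs by round~$R$, and $Sy-R\ge cD\ell^2$.
It remains to fix the sets $B_i$ by averaging.
\end{proof}

\section{A Randomized Algorithm}
\label{sec:algorithm}

Each spontaneously activated station launches a \emph{wave}, which is a broadcast with its own clock.
A wave advances by at most one hop per tick of this clock, and a station takes part in every wave that reaches it.

Three random choices keep the waves from blocking each other.
A random start time ensures that only $\cO(\log n/\log\log n)$ waves compete to reach any given station.
Random idle rounds let up to $m$ waves work side by side.
Random speeds and rare extra ticks disperse groups of more than $m$ waves.

Let $\lg^{20}n\le D\le n$.
The parameters are
\[
m=\Bigl\lceil\frac{7000\,\ell}{\lg D}\Bigr\rceil,\qquad
P=2+\Bigl\lceil\frac{720\,m\ell\ln\ell}{b}\Bigr\rceil,\qquad
T=4PD,\qquad
\zeta=\ell^{-3},\qquad q=\ell^{-15}.
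\]
Note that $2\le m\le\ell$ and $3\le P\le\ell^3$.

We treat time as real, with round $t$ taking place at the integer time~$t$.
A station $s$ that is activated spontaneously in round $\omega_s$ makes the following independent choices, which define \emph{wave}~$s$.

\begin{enumerate}
\item
The \emph{start time} is $t_s=\omega_s+\frac{PD}{\ell}\max\{0,\,3\ln n-E_s\}$, where $E_s$ is exponentially distributed with mean~$1$.

\item
The time from $t_s$ on is divided into \emph{epochs} of length $T/\ell^6$.
Each epoch has a \emph{speed} $v_s$, uniform in $[1-\zeta,1]$.
The \emph{regular ticks} are the times $t\ge t_s$ at which $\frac1P\int_{t_s}^t v_s$ is an integer.
So the start is a regular tick, and consecutive regular ticks are between $P$ and $2P$ apart.

\item
After each round $t>t_s$, with probability $q$ there is an \emph{extra tick} at time $t+\frac12$.

\item
For each round and each channel, the wave is \emph{idle} with probability $1-1/m$.
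Otherwise it has a \emph{level}, uniform in $\{0,1,\dots,\ell\}$.
\end{enumerate}

The wave expires after round $\omega_s+T$.
Its message in round $t$ consists of these choices and the number $t-\omega_s$.
A station that hears the message can therefore follow the wave on its own clock.
Stations that have joined a wave are its \emph{members}.
The algorithm is given in Figure~\ref{fig:algorithm}.

\begin{figure}[t]
\hrule\medskip
\textbf{Algorithm} \textsc{Wave-Race}
\medskip\hrule
\begin{description}
\item[\texttt{upon}] spontaneous activation: draw a new wave, and join it at its start time
\item[\texttt{upon}] hearing a message of a wave in round $t$: join this wave at its first tick after $t$
\item[\texttt{in each round}] and for each channel:
\begin{description}
\item[\texttt{for}] each wave joined so far that has a level $\lambda$ for this round and channel:\\
select the wave with probability $2^{-\lambda}$, using private random bits
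\item[\texttt{if}] some wave is selected \texttt{then} transmit the message of one such wave \texttt{else} listen
\end{description}
\end{description}
\hrule
\caption{\label{fig:algorithm} The code of a station. Both regular and extra ticks count as ticks.}
\end{figure}

\section{The Time Performance of the Algorithm}
\label{sec:analysis}

This section proves the following theorem.

\begin{theorem}
\label{thm:upper}
Let $\lg^{20}n\le D\le n$ and $b\ge1$.
For any network of diameter at most $D$ and any activation pattern, algorithm \textsc{Wave-Race} activates all stations within
\[
T=\cO\Bigl(D+\frac{D\log^2 n\,\log\log n}{b\,\log D}\Bigr)
\]
rounds, with probability $1-\cO(n^{-2})$.
\end{theorem}

Fix a network and a pattern whose first activation is in round~$0$.
Then no wave expires before time~$T$.
We draw a wave for every station named by the pattern.
If such a station hears a message before its round $\omega_s$, its wave simply has no members.

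Fix a target station $z$, and let $d(u)$ be the distance from $u$ to~$z$.
Define
\[
a_s=\omega_s+\tfrac{PD}{\ell}(3\ln n-E_s)+P\,d(s),\qquad a^*=\min_s a_s,\qquad \Delta=PD/\ell^2.
\]
With probability at least $1-n^{-2}$, we have $E_s\le3\ln n$ for all~$s$.
Then $a_s=t_s+Pd(s)$, which is the time at which wave $s$ would reach $z$ at one hop per $P$ rounds.
A station activated in round $0$ shows that $a^*\le3.1PD$.

Wave $s$ is \emph{relevant} if $a_s\le a^*+\Delta$.
Let $K=\lceil3\ell/\lg\ell\rceil$, so that $K\le\ell/2$.

\begin{lemma}
\label{lem:relevant}
With probability at least $1-n^{-3}$, at most $K$ waves are relevant.
\end{lemma}

\begin{proof}
Assume that there are more than $K$ waves.
Condition on the set of the $K$ waves with the smallest values $a_s$, and on the values of all other waves.
Let $a'$ be the least of the latter.
The $K$ remaining values are independent, each conditioned on being below~$a'$.
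The exponential distribution is memoryless, so each of them is at least $a'-\Delta$ with probability at most $\Delta/(PD/\ell)=1/\ell$.
If more than $K$ waves are relevant, this happens for all of them.
Finally, $\ell^{-K}\le n^{-3}$.
\end{proof}

From now on we fix start times such that all $E_s\le3\ln n$ and at most $K$ waves are relevant.
The epoch boundaries of the relevant waves, including their start times, cut $[0,T]$ into at most $\ell^7$ \emph{phases}.
Let $\kappa=\ell^{-9}$.
A phase is \emph{fair} if the speeds in it of any two relevant waves whose start times have passed differ by at least~$\kappa$.

\begin{lemma}
\label{lem:fair}
With probability at least $1-n^{-4}$, the phases that are not fair have total length at most~$\zeta T$.
\end{lemma}

\begin{proof}
Take two relevant waves $s$ and $s'$, and fix the speeds of~$s'$.
An epoch of $s$ meets at most two epochs of $s'$.
Its speed is within $\kappa$ of one of their speeds with probability at most $4\kappa/\zeta=4\ell^{-6}$, independently of the other epochs of~$s$.
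There are at most $\ell^6+1$ epochs, so at least $\ell$ of them have this property with probability at most $8^\ell/\ell!\le n^{-5}$.
If this happens for no pair, the total length in question is at most $K^2\ell\cdot T/\ell^6\le\zeta T$.
\end{proof}

We now also fix speeds that satisfy Lemma~\ref{lem:fair}.
The remaining choices are extra ticks, levels and private bits.
Each of them affects the execution only from its own round on, so we reveal them round by round.

\Paragraph{The front.}

Let $x_s(t)$ be the least distance $d(u)$ of a member $u$ of wave $s$ at time $t$, and let $x(t)=\min_s x_s(t)$.
These functions are nonincreasing and right-continuous, with value $\infty$ when there are no members.
An in-neighbor $u$ of a station $w$ has $d(u)\le d(w)+1$.
Therefore
\begin{equation}
\label{eq:limit}
\text{after the start of wave $s$, the value $x_s$ changes only at its ticks, and by at most $1$ at each.}
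\end{equation}
The \emph{front} at time $t$ is the set of waves with $x_s(t)=x(t)$.
A round is \emph{crowded} if its front has more than $m$ waves.

Let wave $s^*$ attain $a^*$, and put $t_0=t_{s^*}+2P$.
By time $t_0$, station $s^*$ has joined either its own wave or a wave that activated it earlier.
So
\begin{equation}
\label{eq:initial}
t_0+Px(t_0)\le a^*+2P\ .
\end{equation}
Let $t_1$ be the first time $t\ge t_0$ at which $x(t)=0$, or the front contains a wave that is not relevant, or $t=T$.
Our aim is to show that $x(t_1)=0$.
Unless stated otherwise, we consider only times in $[t_0,t_1)$, when all waves of the front are relevant.

If wave $s$ is in the front, then some station $w$ with $d(w)=x(t)-1$ has a member of $s$ as an in-neighbor.
We call such a station a \emph{next station} of~$s$.

\begin{lemma}
\label{lem:hear}
Suppose that the front in some round has at most $k$ waves, and let $w$ be a next station of one of them, say $s$.
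Given the past, $w$ hears a message of $s$ on each channel, independently, with probability at least $4^{-k/m}/(12m\ell)$.
\end{lemma}

\begin{proof}
Station $w$ is a member of no wave, so it listens.
Its in-neighbors have distance at most $x(t)$, so they are members only of waves in the front.
Let $r\ge1$ of them be members of $s$, and let $\lambda=\lceil\lg r\rceil$.
With probability at least $\frac{1}{m(\ell+1)}(1-\frac1m)^{k-1}\ge\frac{4^{-k/m}}{m(\ell+1)}$, wave $s$ has level $\lambda$ and the other waves of the front are idle.
Then exactly one in-neighbor transmits with probability $r2^{-\lambda}(1-2^{-\lambda})^{r-1}\ge1/(2e)$.
\end{proof}

\Paragraph{Trials.}

A \emph{trial} starts whenever a wave has a regular tick, is in the front at that time, and no other trial continues beyond that time.
Ties are broken arbitrarily.
The trial ends at the first later time at which $x$ decreases or its wave has a regular tick.
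It is \emph{won} if $x$ decreases then, and \emph{lost} otherwise.
Trials do not overlap, and a lost trial lasts at least $P$.

A lost trial that ends before $t_1$ and has no crowded round is \emph{unlucky}.
A \emph{mishap} is an unlucky trial or an extra tick of a relevant wave.

\begin{lemma}
\label{lem:mishaps}
Given the execution before a round $t$, the expected number of mishaps that begin in $[t,t+y]$ is at most $4Kqy$, for every $y\ge1$.
With probability at least $1-n^{-4}$, there are at most $\zeta D$ unlucky trials, and every wave has at most $\zeta D/\ell$ extra ticks in $[0,T]$.
\end{lemma}

\begin{proof}
At the start of a trial, fix a next station $w$ of its wave.
If $w$ hears this wave during the trial, it joins by the next regular tick, and the trial is won.
An unlucky trial contains at least $P-1$ rounds, none of them crowded.
By Lemma~\ref{lem:hear}, a trial is unlucky with conditional probability at most
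\[
\Bigl(1-\frac1{48m\ell}\Bigr)^{b(P-1)}\le e^{-15\ln\ell}=q\ .
\]
Each trial starts at a regular tick of a relevant wave, so at most $K(y/P+1)$ trials start in an interval of length~$y$.
The expected number of extra ticks of relevant waves in it is at most $Kq(y+1)$.
This gives the first claim.
The second follows from Fact~\ref{fact:chernoff}, since $T\le4\ell^3D$ and $\zeta D/\ell\ge\ell^{15}$.
\end{proof}

\begin{lemma}
\label{lem:progress}
Let $t_0\le t\le t'<t_1$, and let $v\le1$.
Suppose that at every time in $[t,t']$ all waves of the front have speed at least $v$.
Let $N$ be the number of lost trials contained in $[t,t']$, plus the number of extra ticks of relevant waves in $[t,t']$.
Then
\[
x(t)-x(t')\ \ge\ v(t'-t)/P-2N-4\ .
\]
\end{lemma}

\begin{proof}
When a trial is lost, or when $x$ decreases at a regular tick, a new trial starts at once.
So the time outside trials splits into pieces that begin at $t_0$ or at an extra tick of a relevant wave, and contain no further such extra tick.
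During such a piece $x$ is constant, and a wave of the front has a regular tick within time~$2P$.
Hence every piece, and also every trial, has length at most~$2P$.

A won trial contained in $[t,t']$ has length at most $P/v$ and decreases~$x$.
At most $N+2$ other trials and pieces are needed to cover $[t,t']$.
Thus $t'-t\le(P/v)(x(t)-x(t'))+2P(N+2)$.
\end{proof}

\Paragraph{Dispersing crowds.}

It remains to bound the number of crowded rounds.
We show that, with a small but sufficient probability, the fastest wave of a crowd breaks away, and the slower ones do not catch up before the next crowd forms.
The next crowd then needs at least $m$ faster waves.
This can be repeated only $K/m$ times in a row.

Let $t$ be a crowded round in a fair phase.
Let $\cF$ be its front, and let $s$ be the fastest wave in~$\cF$.
We say that the \emph{step at $t$ succeeds} if the following conditions hold.
\begin{enumerate}
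\item[(i)]
In each of the rounds $t,\dots,t+11$, wave $s$ is in the front and is heard by one of its next stations.
After each of these rounds, $s$ has an extra tick and no other relevant wave has one.
\item[(ii)]
No wave slower than $s$ is in the front from time $t+12$ up to and including the first crowded round that is at least $t+12$.
\end{enumerate}
Both conditions are imposed only on times before $t_1$ and before the end of the phase.

\begin{lemma}
\label{lem:step}
Given the execution before round $t$, the step at $t$ succeeds with probability at least $\ell^{-217k/m}$, where $k=|\cF|$.
\end{lemma}

\begin{proof}
Suppose that (i) holds for the first $i$ rounds.
Then $x_s(t+i)\le x(t)-i$.
Every other relevant wave has had at most $\lceil i/3\rceil\le i$ ticks in $(t,t+i]$, since $P\ge3$.
No relevant wave starts inside a phase.
By~\eqref{eq:limit}, the front in round $t+i$ contains $s$ and is a subset of~$\cF$.
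By Lemma~\ref{lem:hear}, condition (i) extends to this round with probability at least
\[
\frac{4^{-k/m}}{12m\ell}\cdot q\,(1-Kq)\ \ge\ \ell^{-18k/m}\ ,
\]
where we used $k>m$.
So (i) holds with probability at least $\ell^{-216k/m}$.
We show that (ii) then holds with probability at least~$\frac12$.

Put $t'=t+12$, and let $v$ be the speed of~$s$.
By (i), every other relevant wave $s'$ satisfies $x_{s'}(t')\ge x(t)-4\ge x(t')+8$.
Suppose that (ii) is first violated at time $t'+y$, by a wave $s'$.
The speed of $s'$ is at most $v-\kappa$, as the phase is fair.
Let $N$ be the number of mishaps that begin in $[t',t'+y]$.
In $[t',t'+y)$ there is no crowded round, and all waves of the front have speed at least~$v$.
Lemma~\ref{lem:progress}, with its right endpoint tending to $t'+y$, and property~\eqref{eq:limit} give
\begin{align*}
x(t')-x(t'+y)&\ge vy/P-2N-4\ ,\\
x_{s'}(t')-x_{s'}(t'+y)&\le (v-\kappa)y/P+1+N\ .
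\end{align*}
Since $x_{s'}(t'+y)=x(t'+y)$, we get $8+\kappa y/P\le3N+5$.
This means that $N\ge1+y/Y$, where $Y=3P/\kappa$.

Choose $j$ with $2^j\le1+y/Y<2^{j+1}$, so that $0\le j\le2\ell$.
Then at least $2^j$ mishaps begin in $[t',t'+2^{j+1}Y]$.
For a fixed $j$, this has probability at most $8KqY$, by Lemma~\ref{lem:mishaps} and Markov's inequality.
So (ii) fails with probability at most $(2\ell+1)\cdot24KqP/\kappa\le72/\ell\le\frac12$.
\end{proof}

\begin{lemma}
\label{lem:crowded}
With probability at least $1-n^{-4}$, the fair phases contain at most $\zeta D$ crowded rounds of $[t_0,t_1)$.
\end{lemma}

\begin{proof}
Fix a fair phase.
Place a step at its first crowded round, and place each further step at the first crowded round that is at least $12$ rounds after the previous step.
Each step accounts for at most $12$ crowded rounds, and its outcome is known when the next step begins.
Cut the sequence of steps after every failed step, and call the parts \emph{campaigns}.

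Let $\cF_1,\cF_2,\dots$ be the fronts at the steps of one campaign, with sizes $k_i$ and fastest waves~$s_i$.
By (ii), all waves of $\cF_{i+1}$ are at least as fast as~$s_i$.
So the sets $\cF_i\setminus\{s_i\}$ are disjoint.
It follows that a campaign has at most $K$ steps and that $\sum_i k_i\le2K$.

Consider the running product, over the steps of a campaign, of the factors that equal $\ell^{217k_i/m}$ for a success and $0$ for a failure.
By Lemma~\ref{lem:step}, it is a submartingale starting at~$1$.
It never exceeds
\[
\ell^{434K/m}\le2^{1736\,\ell/m}\le D^{1/4}\ .
\]
Hence, given the past, a campaign has no failed step with probability at least $D^{-1/4}$.
Such a campaign is the last one of the phase.
So the phase has at most $5\ell D^{1/4}$ campaigns, except with probability $e^{-4\ell}\le n^{-5}$.

There are at most $\ell^7$ phases.
With probability at least $1-n^{-4}$, the number of crowded rounds in the fair ones is therefore at most $\ell^7\cdot5\ell D^{1/4}\cdot12K\le\ell^{10}D^{1/4}\le\zeta D$.
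\end{proof}

\Paragraph{Proof completed.}

Assume the high-probability conclusions of Lemmas~\ref{lem:mishaps} and~\ref{lem:crowded}.
A lost trial that ends before $t_1$ is unlucky, or contains a crowded round of a fair phase, or meets a phase that is not fair.
There are at most $\zeta D$ trials of each of the first two kinds.
There are at most $\zeta T/P+2\ell^7$ of the third kind, since lost trials are disjoint and have length at least~$P$.
The relevant waves have at most $\zeta D$ extra ticks in total.

So Lemma~\ref{lem:progress} applies from time $t_0$ with $v=1-\zeta$ and $N=\cO(\zeta D)$.
Together with~\eqref{eq:initial}, it gives, for all $t\in[t_0,t_1)$,
\[
t+Px(t)\ \le\ a^*+2P+\zeta T+P(2N+4)\ =\ a^*+\cO(PD/\ell^3)\ \le\ a^*+\Delta/2\ .
\]
The same bound holds at $t=t_1$, because $x$ is nonincreasing, or by~\eqref{eq:initial} if $t_1=t_0$.
In particular $t_1<T$.

Let $s$ be a wave that is not relevant and has members at time~$t_1$.
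It has had at most $(t_1-t_s)/P$ regular ticks after its start, and at most $\zeta D$ extra ticks.
By~\eqref{eq:limit},
\[
t_1+Px_s(t_1)\ \ge\ a_s-\zeta PD\ >\ a^*+\Delta/2\ .
\]
So $s$ is not in the front at time~$t_1$.
By the definition of $t_1$, we must have $x(t_1)=0$, and $z$ is active before time~$T$.

Apart from the event that some $E_s$ exceeds $3\ln n$, the failure probability for a fixed $z$ is $\cO(n^{-3})$.
A union bound over $z$ proves Theorem~\ref{thm:upper}.

\Paragraph{Short messages.}

Messages of $\cO(\log n)$ bits suffice if the code may contain a fixed table.
Draw a table of $J=n^{10}$ independent waves, with times counted from the activation.
A spontaneously activated station picks a uniformly random entry, and a message consists of the index of the entry and the number $t-\omega_s$.

For a fixed network and pattern, consider the failure probability as a function of the table.
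Its mean is $\cO(n^{-2})$, since the chosen indices are distinct with probability at least $1-n^2/J$.
Replacing one entry changes it by at most $n/J$.
McDiarmid's inequality~\cite{McDiarmid} states that a function of $J$ independent variables, each affecting it by at most $\delta$, exceeds its mean by $y$ with probability at most $\exp(-2y^2/(J\delta^2))$.
For $y=n^{-2}$ this is $e^{-2n^4}$.
There are at most $2^{n^2}(T+2)^n$ networks and patterns restricted to the first $T$ rounds, so one table works for all of them.

\section{Conclusion}

We studied how much the lack of a global clock slows down randomized wake-up in multi-hop radio networks.
With one channel, the complexity is $\Theta(D\log^2 n)$ for $8\le D\le\lg n$, which exceeds that of broadcasting by a factor of order~$D$.
For $n^\epsilon\le D\le n^{1-\epsilon}$, it is within a factor of $\cO(\log\log n)$ of the complexity of broadcasting, for any number of channels.
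No single algorithm for directed networks attains both bounds.

Our bounds do not meet between these two ranges.
For one channel and $D\le n^{1-\epsilon}$, their ratio is $\cO(\sqrt{\log n}\,\log\log n)$, and it is largest near $\log D=\sqrt{\log n}$.
We do not know whether the factor $\log\log n$ in Theorem~\ref{thm:upper} is needed.
It comes from making a trial unlucky only with probability $1/\mathrm{polylog}(n)$.
The lower bounds concern one channel, and they rely on the requirement of a polynomially small failure probability.
Our methods do not decide whether deterministic wake-up is harder than deterministic broadcasting in terms of $n$ alone.

\end{document}
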